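\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[numbers]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\loe}{>_{L}}
\newcommand{\loeeq}{\geq_{L}}
\newcommand{\UU}{\underline{U}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Proof of the Parameterization of\\ Causal Invertible VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the result on which Roy, McElroy and Linton base their estimation of causal invertible vector autoregressive moving average (VARMA) models. The result says that the Schur-stable matrix polynomials of degree $k$ are exactly the Yule--Walker solutions of positive definite block Toeplitz matrices, and that through these matrices they can be described by free parameters.

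The proof rests on one equation, which states that the upper left and lower right corners of a block matrix agree. When the coefficients of the polynomial are held fixed, this is Stein's equation. When their product with a Cholesky factor is held fixed, it is the fixed point equation of a map whose $k$th iterate is constant. These two readings give a smooth bijection between the entire Schur-stable set and Euclidean space. No stochastic process, Levinson--Whittle recursion, partial autocorrelation or partitioned inverse is needed.\\
\\
\noindent{\bf keywords}: Block Toeplitz matrix; Cholesky factor; Schur stability; reparameterization
\end{abstract}

\section{Introduction}

This article gives a short, self-contained proof of the main result of Roy, McElroy and Linton \cite{rml2014}; the journal version of that paper is \cite{rml2019}, and our theorem references are to \cite{rml2014}. The result has two parts. The first is a characterization: a monic matrix polynomial is Schur-stable iff its coefficients solve the Yule--Walker equations of a positive definite block Toeplitz matrix. The second is a parameterization of these matrices, and hence of the polynomials, by quantities that can be chosen freely, called pre-parameters. We obtain both parts from a single matrix equation.

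The interest of the result comes from estimation. A VARMA model is causal and invertible when two matrix polynomials are Schur-stable. This is a condition on the zeros of determinants, which is hard to enforce while maximizing a likelihood or sampling a posterior. In terms of the pre-parameters it holds automatically.

Results of this kind have a long history. The stability of multivariate Yule--Walker solutions goes back to Whittle \cite{whittle}, and short proofs for scalar series appear in \cite{pakula_kay, stoica_nehorai, vaidyanathan}. Stable scalar autoregressions were parameterized by partial autocorrelations in \cite{bns}. The vector case is treated in \cite{mvk, ansley_kohn}, and more recently in \cite{heaps, paulin_elvira}. The construction in \cite{rml2014} works instead with differences of successive Schur complements. Its relation to partial autocorrelations is explained in \cite{heaps}, and a reduced rank version is given in \cite{roy_mcelroy}.

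Our simplification comes from taking as pre-parameter the single matrix $W=AL$, where $A$ holds the coefficients and $L$ is a Cholesky factor of the Toeplitz matrix. That $W$ is free then follows from the fact that $L$ is triangular. To our knowledge this argument, and the use of one equation for both parts, are new. Several ingredients are not. The blocks of $W$ turn out to be the products $V_t^{1/2}Q_t$ of \cite{rml2014}, denoted by $B_t$ in \cite{roy_mcelroy}, where they are reached through a recursion. Our treatment of Stein's equation is the classical one; see \cite{stein} and \cite[Chapter 4]{anderson_moore}. That equation is also used for one implication in \cite{rml2014}. Comparing the two corners of a Toeplitz matrix in order to generate a triangular factor row by row is a known device in numerical linear algebra \cite{bbh}.

\section{Causal Invertible VARMA Process}

This section fixes the notation and describes the proofs with which ours should be compared.

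\subsection{Background}

Matrices are real, a prime denotes the transpose, and $1_m$ is the $m\times m$ identity. We write $\loeeq$ and $\loe$ for the Loewner order and $\mathscr{S}^n_{++}$ for the set of $n\times n$ symmetric positive definite matrices. The square root $V^{1/2}$ is always the symmetric positive semi-definite one. Blocks are $m\times m$, and $[Y]_j$ is the upper left corner of $Y$ formed by its first $j$ block rows and columns.

For $k\geq1$, identify $A=[A_1,\ldots,A_k]\in\mathbb{R}^{m\times mk}$ with the polynomial
\[
A(z)=z^k1_m-A_1z^{k-1}-\cdots-A_k .
\]
Call $A$ {\it Schur-stable} if every zero of $\det A(z)$ satisfies $|z|<1$, and let $\mathfrak{S}^m_k$ be the open set of such $A$. The VARMA$(p,q)$ model
\[
X_t-\sum_{j=1}^p\Phi_jX_{t-j}=Z_t+\sum_{j=1}^q\Theta_jZ_{t-j},\qquad \operatorname{Var}(Z_t)=\Sigma,
\]
is causal and invertible when
\begin{equation}
(\Phi,-\Theta,\Sigma)\in\mathfrak{S}^m_p\times\mathfrak{S}^m_q\times\mathscr{S}^m_{++}.
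\label{space}
\end{equation}
The task is therefore to describe $\mathfrak{S}^m_k$. We use two standard objects.

The {\it companion matrix} $\tA$ is the square matrix left when the last block row of $\binom{A}{1_{mk}}$ is deleted:
\[
\tA=\begin{pmatrix}A_1&\cdots&A_{k-1}&A_k\\ 1_m&&&0\\ &\ddots&&\vdots\\ &&1_m&0\end{pmatrix}.
\]
The relation $\tA x=\lambda x$ says that $x$ has blocks $\lambda^{k-1}v,\ldots,\lambda v,v$ with $A(\lambda)v=0$. Hence $A$ is Schur-stable iff all eigenvalues of $\tA$ have modulus less than one. In that case $\tA^n\to0$ at a geometric rate, as the Jordan form shows.

The {\it block Cholesky factor} $L(U)$ of a positive definite $U$ is the block lower triangular matrix with symmetric positive definite diagonal blocks such that $L(U)L(U)'=U$. For one block it is $U^{1/2}$. When a block row and column are appended, comparing blocks gives
\begin{equation}
L\begin{pmatrix}P&\kappa\\ \kappa'&R\end{pmatrix}
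=\begin{pmatrix}L(P)&0\\ \{L(P)^{-1}\kappa\}'&(R-\kappa'P^{-1}\kappa)^{1/2}\end{pmatrix}.
\label{chol}
\end{equation}
By induction $L(U)$ exists, is unique, is smooth in $U$, and satisfies $[L(U)]_j=L([U]_j)$.

\subsection{Existing Proofs}

The arguments known to us are of three kinds.\\

\noindent (I) The partial autocorrelation approach \cite{mvk, ansley_kohn, heaps, paulin_elvira} maps free matrices to contractions, runs one recursion to match the innovation variance, and then runs the coupled Levinson--Whittle recursions for the forward and backward predictors. In the recent complete treatment \cite{paulin_elvira}, stability comes from the $J$-unitarity of lattice sections, and the inverse map from a stationary autoregression.\\

\noindent (II) In \cite{rml2014}, one implication of the characterization appeals to the existence of a causal autoregression, to its Yule--Walker equations and to the nonsingularity of its covariance matrix. The other examines the blocks of an eigenvector of $\tA$. The parameterization needs a further computation, with a partitioned inverse and two sequences of Schur complements. The proof of bijectivity for $k>1$ is left out there because of its length.\\

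\noindent (III) The minimum phase proofs \cite{pakula_kay, stoica_nehorai, vaidyanathan} are very short, but they concern one implication of the characterization, namely that a Yule--Walker solution is stable.\\

In the proof below, both implications and the uniqueness of the Toeplitz matrix follow from one identity. The recursions of (I) and (II) are replaced by an inspection of which blocks depend on which.

\section{First order vector autoregression}

The idea is already visible when $k=1$. Fix $M\in\mathscr{S}^m_{++}$. A positive definite matrix whose lower right block $U$ has Schur complement $M$ can be written as
\[
\begin{pmatrix}M+AUA'&AU\\ UA'&U\end{pmatrix},
\]
and it is block Toeplitz iff its diagonal blocks agree:
\begin{equation}
U=M+AUA'.
\label{var1}
\end{equation}
If $A$ is given, \eqref{var1} is Stein's equation, which has a positive definite solution iff $A$ is Schur-stable. If $W=AU^{1/2}$ is given instead, \eqref{var1} reads $U=M+WW'$ and there is nothing to solve. Thus
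\[
A=W(M+WW')^{-1/2}
\]
runs once through $\mathfrak{S}^m_1$ as $W$ runs through $\mathbb{R}^{m\times m}$. With $W=V^{1/2}Q$, this is the map in Section~3 of \cite{rml2014}.

For $k>1$ the substitution $W=AL(U)$ no longer removes $U$ from the right side. It does make each corner of the right side depend only on a smaller corner of $U$, and that is enough.

\section{Parameterization of Causal Invertible VARMA$(p,q)$}

We state the main theorem first, and then deduce from it the other results on Schur-stable polynomials in Section~4 of \cite{rml2014}. All proofs are in the Appendix.

\subsection{Block Toeplitz parameterization}

As in \cite{rml2014}, let $\UU_t$ be the symmetric block Toeplitz matrix with first block row $(U(0),\ldots,U(t))$. For $t\geq1$ partition it as
\[
\UU_t=\begin{pmatrix}U(0)&\xi_t'\\ \xi_t&\UU_{t-1}\end{pmatrix},\qquad \xi_t'=(U(1),\ldots,U(t)).
\]
Put $C_0=U(0)$ and, when $\UU_{t-1}$ is invertible, $C_t=U(0)-\xi_t'\UU_{t-1}^{-1}\xi_t$. By block elimination, $\UU_t$ is then congruent to $\diag(C_t,\UU_{t-1})$. Every positive definite $\UU_k$ therefore belongs to one of the sets
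\[
\mathfrak{T}_M=\{\UU_k:\ \UU_k\loe0,\ C_k=M\},\qquad M\in\mathscr{S}^m_{++}.
\]

\begin{thm}
\label{thm:main}
A polynomial $A(z)$ is Schur-stable iff $A=\xi_k'\UU_{k-1}^{-1}$ for some positive definite block Toeplitz matrix $\UU_k$. More precisely, for each $M\in\mathscr{S}^m_{++}$:
\begin{enumerate}
\item[(i)] the map $\UU_k\mapsto A=\xi_k'\UU_{k-1}^{-1}$ is a bijection from $\mathfrak{T}_M$ onto $\mathfrak{S}^m_k$;
\item[(ii)] the map $\UU_k\mapsto W=A\,L(\UU_{k-1})$ is a bijection from $\mathfrak{T}_M$ onto $\mathbb{R}^{m\times mk}$.
\end{enumerate}
The resulting bijection $A\leftrightarrow W$ between $\mathfrak{S}^m_k$ and $\mathbb{R}^{m\times mk}$ is smooth in both directions.
\end{thm}

The first sentence is Theorem~4.1 of \cite{rml2014}, and the rest is the parameterization. To treat a VARMA$(p,q)$ model, apply the theorem to $\Phi$ and to $-\Theta$, say with $M=1_m$, and describe $\Sigma$ by its ordinary Cholesky factor with the diagonal on a logarithmic scale. This identifies the whole space \eqref{space} with a Euclidean space of dimension $(p+q)m^2+\binom{m+1}{2}$.

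\subsection{Positive definite and orthogonal pre-parameters}

The proof of Theorem~\ref{thm:main} needs no formula for the individual blocks $U(t)$. Such formulas can be read off afterwards, and they show that our map is the one constructed in \cite{rml2014}. Let $\kappa_t'=(U(t)',\ldots,U(1)')$, $D_0=U(0)$ and $D_t=U(0)-\kappa_t'\UU_{t-1}^{-1}\kappa_t$.

\begin{proposition}
\label{prop:blocks}
Let $\UU_k\in\mathfrak{T}_M$ correspond to $W=[W_1,\ldots,W_k]$. Then, for $1\leq t\leq k$, we have $C_{t-1}-C_t=W_tW_t'$ and
\begin{equation}
U(0)=M+WW',\qquad U(t)=\xi_{t-1}'\UU_{t-2}^{-1}\kappa_{t-1}+W_tD_{t-1}^{1/2},
\label{recursion}
\end{equation}
where the first term of $U(t)$ is absent for $t=1$.
\end{proposition}

The algorithm of \cite{rml2014} is \eqref{recursion} with $W_t=V_t^{1/2}Q_t$, followed by $A=\xi_k'\UU_{k-1}^{-1}$. (We place the transposes as in \cite{roy_mcelroy}.) Its pre-parameters $(V_t,Q_t)$ thus come from the polar decompositions of the blocks of $W$.

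\begin{thm}
\label{thm:polar}
\begin{enumerate}
\item[(i)] A symmetric block Toeplitz matrix $\UU_k$ is positive definite iff $C_0,\ldots,C_k$ are defined and $C_0\loeeq C_1\loeeq\cdots\loeeq C_k\loe0$.
\item[(ii)] Fix $M\in\mathscr{S}^m_{++}$. The algorithm is well defined for all $V_t\loeeq0$ and all orthogonal $Q_t$, and its range is $\mathfrak{S}^m_k$. If every $V_t$ is required to be positive definite, it is one-to-one, and its range is an open subset of $\mathfrak{S}^m_k$ of full Lebesgue measure.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{rml2014}, Theorem~4.2 is printed with strict inequalities, and positive definite $V_t$ are said to give all of $\mathfrak{S}^m_k$. Both statements need the amendment made above: the identity matrix has $C_0=\cdots=C_k$, and $A=0$ has $V_1=\cdots=V_k=0$. Semi-definite differences are allowed in the later account \cite{roy_mcelroy}. In terms of $W$ there is no exceptional set.
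\end{remark}

\subsection{Generalized Stein transformation}

Theorem~4.3 of \cite{rml2014} is another form of the same corner equation.

\begin{thm}
\label{thm:stein}
A polynomial $A(z)$ is Schur-stable iff there is a positive definite block Toeplitz matrix $\UU_{k-1}$ for which $\UU_{k-1}-\tA\UU_{k-1}\tA'$ is positive semi-definite and has a positive definite upper left block.
\end{thm}

\section{Computation}

The proof of Theorem~\ref{thm:main}(ii) is constructive. Keeping at each step only the corner that has already settled gives the following procedure.\\

\noindent{\bf Algorithm for computing $A(z)$ from $W$}
\begin{enumerate}
\item Start from $\UU_0=U(0)=M+WW'$.
\item For $t=1,\ldots,k-1$, put $\xi_t=L(\UU_{t-1})[W_1,\ldots,W_t]'$ and form $\UU_t$ from $U(0)$, $\xi_t$ and $\UU_{t-1}$.
\item Return $A=W\,L(\UU_{k-1})^{-1}$.
\end{enumerate}
To go back, solve the linear equation \eqref{stein} below for $U$ and put $W=AL(U)$.

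As an example, let $m=1$, $k=2$, $M=1$ and $s=1+W_1^2+W_2^2$. Then
\[
\UU_1=\begin{pmatrix}s&W_1\sqrt{s}\\ W_1\sqrt{s}&s\end{pmatrix},\qquad
L(\UU_1)=\begin{pmatrix}\sqrt{s}&0\\ W_1&\sqrt{1+W_2^2}\end{pmatrix},
\]
so that $A_2=W_2/\sqrt{1+W_2^2}$ and $A_1=(1-A_2)W_1/\sqrt{s}$. This maps the plane onto the familiar stationarity triangle $|A_2|<1$, $|A_1|<1-A_2$.

\section{Discussion}

We have obtained the characterization and the parameterization of Schur-stable polynomials by solving the same equation twice, once with $A$ fixed and once with $AL(U)$ fixed. The gain lies in the proof; we do not claim that the algorithm is faster than the Levinson--Whittle recursion.

The proof of Theorem~\ref{thm:main} uses only that $L(U)$ is a smooth block lower triangular factor of $U$ with $[L(U)]_j=L([U]_j)$. The theorem therefore also holds with the ordinary Cholesky factor, and in that form no matrix square roots are needed. Symmetric diagonal blocks were chosen to match the pre-parameters of \cite{rml2014}.

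\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from (i), since every positive definite $\UU_k$ lies in some $\mathfrak{T}_M$. Fix $M$. For $A\in\mathbb{R}^{m\times mk}$ and $U\in\mathscr{S}^{mk}_{++}$ let
\[
G(A,U)=\begin{pmatrix}M+AUA'&AU\\ UA'&U\end{pmatrix}
=\begin{pmatrix}M&0\\0&0\end{pmatrix}+\begin{pmatrix}A\\ 1_{mk}\end{pmatrix}U\begin{pmatrix}A\\ 1_{mk}\end{pmatrix}'.
\]
The Schur complement of $U$ in this matrix is $M$, so $G(A,U)\loe0$. Each member of $\mathfrak{T}_M$ equals $G(A,U)$ for exactly one pair, namely $U=\UU_{k-1}$ and $A=\xi_k'\UU_{k-1}^{-1}$. A matrix is block Toeplitz iff its $(i,j)$ and $(i+1,j+1)$ blocks always agree. Hence $G(A,U)\in\mathfrak{T}_M$ iff
\begin{equation}
U=[G(A,U)]_k .
\label{corner}
\end{equation}
It remains to count the solutions $U\loe0$ of \eqref{corner}, first for given $A$ and then for given $W=AL(U)$.

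\medskip
(i) Let $A$ be given and put $E=(1_m,0,\ldots,0)'$. By the second expression for $G$ and the definition of $\tA$, equation \eqref{corner} is
\begin{equation}
U=EME'+\tA U\tA'.
\label{stein}
\end{equation}
Substituting it into itself shows that every solution satisfies
\begin{equation}
U=S_n+\tA^nU(\tA^n)',\qquad S_n=\sum_{j=0}^{n-1}(\tA^jE)M(\tA^jE)'.
\label{iterate}
\end{equation}
Below its first block row $\tA$ is a downward shift, so $K=(E,\tA E,\ldots,\tA^{k-1}E)$ is block upper triangular with identity diagonal blocks. Thus $S_k=K\diag(M,\ldots,M)K'\loe0$.

If a solution $U\loe0$ exists and $v^*\tA=\lambda v^*$ for a complex vector $v\neq0$, then \eqref{iterate} gives $(1-|\lambda|^{2k})\,v^*Uv=v^*S_kv>0$. So $|\lambda|<1$, and $A$ is Schur-stable. Conversely, if $A$ is Schur-stable, then $S_n$ converges to a limit $S_\infty\loeeq S_k\loe0$. This limit solves \eqref{stein}, and letting $n\to\infty$ in \eqref{iterate} shows that no other matrix does.

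\medskip
(ii) Let $W$ be given. With $A=WL(U)^{-1}$, equation \eqref{corner} is $U=f(U)$, where
\[
f(U)=\left[\begin{pmatrix}M+WW'&WL(U)'\\ L(U)W'&U\end{pmatrix}\right]_k .
\]
Being a corner of $G$, the matrix $f(U)$ is positive definite, so $f$ can be iterated. The block $[f(U)]_1=M+WW'$ does not depend on $U$. Since $L(U)$ is block lower triangular, the first $j$ blocks of $L(U)W'$ form $L([U]_j)[W_1,\ldots,W_j]'$. Hence, for $1\leq j<k$, the corner $[f(U)]_{j+1}$ depends on $U$ only through $[U]_j$.

By induction, the corner $[f^j(U)]_j$ of the $j$th iterate does not depend on $U$. So $f^k$ is constant, with value $U_*$ say. Then $f(U_*)=f^k(f(U))=U_*$, and any fixed point satisfies $U=f^k(U)=U_*$. Thus \eqref{corner} has exactly one solution.

\medskip
Finally, $U=f^k(1_{mk})$ is smooth in $W$. It is also smooth in $A\in\mathfrak{S}^m_k$, as the unique solution of the square linear system \eqref{stein}. So both $A=WL(U)^{-1}$ and $W=AL(U)$ are smooth.
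\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
The first block column of $\UU_k=G(A,\UU_{k-1})$ gives $U(0)=M+WW'$ and $\xi_k=L(\UU_{k-1})W'$. Keeping the first $t$ blocks of the latter,
\begin{equation}
\xi_t=L(\UU_{t-1})[W_1,\ldots,W_t]'.
\label{xi}
\end{equation}
Hence $C_t=U(0)-\sum_{j\leq t}W_jW_j'$, and so $C_{t-1}-C_t=W_tW_t'$.

For $t=1$, \eqref{xi} says that $U(1)=W_1D_0^{1/2}$. For $t\geq2$, apply \eqref{chol} with $P=\UU_{t-2}$, $\kappa=\kappa_{t-1}$ and $R=U(0)$. The transpose of the last block of \eqref{xi} becomes
\[
U(t)=[W_1,\ldots,W_{t-1}]\,L(\UU_{t-2})^{-1}\kappa_{t-1}+W_tD_{t-1}^{1/2}.
\]
By \eqref{xi} for $t-1$, the first term equals $\xi_{t-1}'\UU_{t-2}^{-1}\kappa_{t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
(i) Necessity follows from Proposition~\ref{prop:blocks} with $M=C_k$. For sufficiency, all $C_t$ are positive definite, $\UU_0=C_0$, and $\UU_t$ is congruent to $\diag(C_t,\UU_{t-1})$. Induction gives $\UU_k\loe0$.

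(ii) Put $W_t=V_t^{1/2}Q_t$. The member of $\mathfrak{T}_M$ corresponding to $W$ satisfies \eqref{recursion}, which determines its blocks one after another. So the algorithm is well defined and returns the $A$ that corresponds to $W$ in Theorem~\ref{thm:main}. By the polar decomposition, every square matrix $W_t$ has the form $V_t^{1/2}Q_t$. Necessarily $V_t=W_tW_t'$, which is positive definite iff $W_t$ is nonsingular, and in that case $Q_t=V_t^{-1/2}W_t$ is also determined. The set where $\prod_t\det W_t=0$ is closed and has measure zero, and the diffeomorphism $W\mapsto A$ carries it to a relatively closed null subset of $\mathfrak{S}^m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
If $A$ is Schur-stable, take any $M$ and the corresponding $\UU_k\in\mathfrak{T}_M$. By \eqref{stein}, $\UU_{k-1}-\tA\UU_{k-1}\tA'=EME'$ has the required properties.

Conversely, let $U=\UU_{k-1}$ be as in the statement. Deleting the first block row and column of $\tA U\tA'$ leaves $[U]_{k-1}$. The same is true of $U$, because $U$ is block Toeplitz. A positive semi-definite matrix vanishes in every row and column where its diagonal does, so $U-\tA U\tA'=EME'$, where $M\loe0$ is its upper left block. This is \eqref{stein}, so $G(A,U)\in\mathfrak{T}_M$, and $A$ is Schur-stable by Theorem~\ref{thm:main}(i).
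\end{proof}

\end{document}
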